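\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Asymptotic stability of Novikov peakons]{A short proof of the asymptotic stability of peakons for the Novikov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Peakons of the Novikov equation are asymptotically stable under $H^1$ perturbations with non-negative momentum density. The known proofs extract a limit solution by compactness and identify it by a Liouville theorem. We give a direct proof that needs neither step. It rests on the fact that the integral of $(u-u_x)^2$ to the left of a characteristic decreases in time, while the integral of $(u+u_x)^2$ to its right increases. The only result about the equation that we import is global well-posedness. The proof also gives an explicit, scale-invariant smallness condition of optimal order.
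\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
The equation
\[
u_t-u_{txx}+4u^2u_x=3uu_xu_{xx}+u^2u_{xxx}
\]
is an integrable cubic relative of the Camassa--Holm equation, found by Novikov \cite{No}. With $p(x):=\frac12e^{-|x|}$, its weak form is
\begin{equation}\label{nov}
u_t+u^2u_x+p_x*\big(u^3+\tfrac32uu_x^2\big)+\tfrac12\,p*u_x^3=0.
\end{equation}
Two of its conserved quantities are
\[
E(u):=\|u\|_{H^1}^2=\int\big(u^2+u_x^2\big)\,dx,\qquad F(u):=\int\big(u^4+2u^2u_x^2-\tfrac13u_x^4\big)\,dx.
\]
Hone and Wang \cite{HW} found the peaked traveling waves, or \emph{peakons},
\[
u(t,x)=\varphi_c(x-ct),\qquad \varphi_c(x):=\sqrt c\,e^{-|x|},\quad c>0.
\]

Orbital stability of peakons was proved by Constantin and Strauss \cite{CS} for the Camassa--Holm equation, and by Liu, Liu and Qu \cite{LLQ} for \eqref{nov}. Molinet \cite{Mo} proved asymptotic stability in the Camassa--Holm case by adapting the strategy of Martel and Merle \cite{MM}. One shows that translates of the solution accumulate at a global solution that stays localized, and then that every such solution is a peakon. For the Novikov equation, asymptotic stability was proved by Palacios \cite{Pa} and by Chen, Lian, Wang and Xu \cite{CLWX}. Both works go through a rigidity theorem of this kind, and we know of no earlier proof that avoids it.

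\subsection{Initial data space}
Let $Y_+$ be the set of $v\in H^1(\R)$ whose momentum density $y:=v-v_{xx}$ is a finite non-negative measure. Since $v=p*y$ and $|p_x|\le p$, every $v\in Y_+$ satisfies
\begin{equation}\label{cone}
|v_x|\le v,\qquad\text{and hence}\qquad v(x)\ge e^{-|x-x'|}v(x')\quad\text{for all }x,x'.
\end{equation}
In particular, $v$ is everywhere positive unless $v\equiv0$. We use the sign of the momentum only through \eqref{cone}.

\subsection{Main result}

\begin{thm}\label{main}
Let $0<\beta<c$, and let $u$ be the global solution of \eqref{nov} with initial datum $u_0\in Y_+$. Assume that
\begin{equation}\label{small}
\eps:=\|u_0-\varphi_c\|_{H^1}\le\frac{\sqrt\beta}{100}.
\end{equation}
Then there are $c^*>0$ with $|\sqrt{c^*}-\sqrt c|\le\eps$ and a $C^1$ function $x:\R\to\R$ such that, as $t\to+\infty$,
\[
\dot x(t)\to c^*\qquad\text{and}\qquad u(t,\cdot+x(t))\rightharpoonup\varphi_{c^*}\ \text{ in }H^1(\R).
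\]
Moreover, for every $z\in\R$,
\begin{equation}\label{strong}
\lim_{t\to+\infty}\|u(t)-\varphi_{c^*}(\cdot-x(t))\|_{H^1((-\infty,z)\cup(\beta t,+\infty))}=0.
\end{equation}
\end{thm}

\begin{rem}
This contains the main theorem of \cite{Pa}. There $c$ is fixed and the hypothesis is $\eps\le\eps^\star(\beta/c)^8$, which implies \eqref{small} for $\eps^\star=\min\{1,\sqrt c\}/100$. The constant $\eps^\star$ must depend on $c$, as it does in \cite[Section 4.1]{Pa}, since otherwise $u_0=0$ would be admissible for small $c$.

The order $\sqrt\beta$ cannot be improved. For $2\beta<c$ and large $d$, the datum $\varphi_c+\varphi_{2\beta}(\cdot+d)$ has $\eps=2\sqrt\beta$. By the explicit formulas of \cite{HLS}, its smaller peakon has asymptotic speed close to $2\beta$, so \eqref{strong} fails.
\end{rem}

The proof works with the solution itself. It uses no limit solutions, no Liouville theorem, no modulation lemma and no continuity of the flow map. The orbital stability that we need is derived in a few lines. We neither use nor reprove the rigidity theorems of \cite{Pa,CLWX}.

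Several ingredients come from earlier work. The splitting \eqref{split} of the energy is that of Constantin and Strauss \cite{CS}, and controlling it by $E$ and $F$ is the idea of \cite{LLQ}. The equations for $u\pm u_x$ along characteristics are due to Chen, Guo, Liu and Qu \cite{CGLQ}. The local conservation laws \eqref{local} are equivalent forms of the local energy law used in \cite{CCL}. Lemma \ref{mono} is a one-sided, exact version of the almost monotonicity of \cite{MM,EM}. The decay on $(-\infty,z)$ goes back to Molinet, as explained in \cite{Pa}.

Two earlier results are close to our main tool. The Lyapunov functional of \cite{Pa}, which is the value of $u$ at the right end of the support of the momentum, is the case $R=0$ of \eqref{split} and \eqref{char} below. Liu, Luo and Yin \cite{LLY} recently studied the one-sided energy $E-R$ along a fixed characteristic, by spectral methods, in order to characterize wave breaking. Our contribution is to use $L$ and $R$ together along characteristics launched at late times. This replaces the compactness and rigidity arguments by the differential inequality \eqref{ode}.

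\subsection{Organization of this paper}
Section \ref{prel} recalls the Cauchy theory and introduces the one-sided energies. Section \ref{relax} contains the three estimates on which the proof rests, and Section \ref{proof} deduces Theorem \ref{main}. The appendix verifies the identities stated in Section \ref{prel}.

\section{Preliminaries}\label{prel}

\subsection{Well-posedness}
We use the theorem of Wu and Yin \cite[Theorem 3.1]{WY}, in the form recorded in \cite[Section 3.1]{CP}.

\begin{thm}[\cite{WY}]
For $u_0\in Y_+$, equation \eqref{nov} has a unique global weak solution $u\in C([0,\infty),H^1(\R))\cap W^{1,\infty}((0,\infty)\times\R)$ with $u(0)=u_0$ and $u(t)\in Y_+$ for all $t\geq 0$. The energy $E=E(u(t))$ is constant.
\end{thm}

A \emph{characteristic} is a solution of $\dot q(t)=u^2(t,q(t))$. Since $u$ is bounded and Lipschitz, exactly one passes through each point, and it is global.

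\subsection{One-sided energies}
Set $a:=u-u_x$ and $b:=u+u_x$. By \eqref{cone}, $0\le a,b\le2u$. Define
\begin{align*}
L(t,x)&:=\int_{-\infty}^xa^2(t,x')\,dx',& A(t,x)&:=\int_{-\infty}^xe^{x'-x}a^3(t,x')\,dx',\\
R(t,x)&:=\int_x^{\infty}b^2(t,x')\,dx',& B(t,x)&:=\int_x^{\infty}e^{x-x'}b^3(t,x')\,dx'.
\end{align*}
These four functions are non-negative, bounded and continuous. Expanding the squares gives $\int a^2=\int b^2=E$ and
\begin{equation}\label{split}
L+R+2u^2=E.
\end{equation}
Thus the maximum points of $u(t)$ are the minimum points of $(L+R)(t)$.

\begin{lem}\label{ident}
The functions $L$ and $R$ are Lipschitz in $(t,x)$, and almost everywhere
\begin{equation}\label{euler}
L_t=-u^2a^2-uA,\qquad R_t=u^2b^2+uB.
\end{equation}
Along every characteristic $q$,
\begin{equation}\label{char}
\frac d{dt}L(t,q(t))=-(uA)(t,q(t))\le0,\qquad \frac d{dt}R(t,q(t))=(uB)(t,q(t))\ge0.
\end{equation}
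Finally, the following quantity does not depend on time:
\[
Q:=2\iint_{x<x'}a^2(t,x)\,b^2(t,x')\,dx\,dx'+\int a^2b^2\,dx.
\]
\end{lem}

\begin{proof}
This is a direct computation, carried out in the appendix.
\end{proof}

The quantity $Q$ is just $E^2-3F$, written in a form that makes it visibly non-negative.

\section{Relaxation near the crest}\label{relax}

\subsection{Comments on the method of proof}
On a peakon, $L$ and $R$ both vanish at the crest. For a perturbed peakon, we show that the minimum of $L+R$ converges to the energy $\ell$ left far behind the wave. This forces the solution to be asymptotically a peakon everywhere else.

To do so, we launch a characteristic just ahead of the wave at a late time. There $R$ is very small, and it can grow at most exponentially, so the characteristic travels with the wave for a long time. Meanwhile, the dissipation $uA$ in \eqref{char} drives $L$ down to $\ell$.

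\subsection{Location of the wave}
From now on we assume the hypotheses of Theorem \ref{main}. The theorem is invariant under the scaling $u\mapsto\lambda u(\lambda^2t,x)$, $(c,\beta)\mapsto\lambda^2(c,\beta)$, so we may assume that $E=2$. Then
\[
0<u\le1,\qquad 0\le a,b\le2.
\]
Since $E(\varphi_c)=2c$, we have $|1-\sqrt c|\le\eps/\sqrt2$, and \eqref{small} gives $c\le2$. We set $\sigma:=\beta/8$, so that
\[
\sigma\le\tfrac14,\qquad \eps\le\tfrac1{35}\sqrt\sigma\le\tfrac1{70}.
\]
Also $uB\le2R$. Hence, along every characteristic,
\begin{equation}\label{gron}
R(t,q(t))\le e^{2(t-s)}R(s,q(s))\qquad\text{for }t\ge s.
\end{equation}

\begin{lem}\label{loc}
There are a continuous function $X:[0,\infty)\to\R$ and a constant $K\ge1$ such that, for all $t\ge s\ge0$:
\begin{enumerate}
\item[(i)] $u^2(t,X(t))\ge\frac34$ and $X(t)-X(s)\ge\frac34(t-s)$;
\item[(ii)] $R(t,X(t)-1)\ge1$ and $L(t,X(t)-1)\le4\eps^2$;
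\item[(iii)] $9u^2(t,x)\le\sigma$ whenever $|x-X(t)|\ge K$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\varphi_c'=\varphi_c$ on $(-\infty,0)$ and $\varphi_c'=-\varphi_c$ on $(0,\infty)$. So \eqref{split}, applied to the function $u_0-\varphi_c$, gives $L(0,0)+R(0,0)\le\eps^2$. If $x<x'$, then $x<0$ or $x'>0$. At $t=0$, each of the two terms of $Q$ is therefore at most $4\eps^2$. On the other hand, $2LR\le Q$ at every point. Hence
\begin{equation}\label{LR}
L(t,x)\,R(t,x)\le4\eps^2\qquad\text{for all }t\ge0,\ x\in\R.
\end{equation}

The function $(L-R)(t,\cdot)$ increases strictly from $-2$ to $2$. Let $X(t)$ be its zero, which is continuous in $t$. At this point $L=R\le2\eps$, so $u^2\ge1-2\eps\ge\frac34$ by \eqref{split}. Since $L-R$ is non-increasing along characteristics, the characteristic through $(s,X(s))$ satisfies $q(t)\le X(t)$ for $t\ge s$. Thus the lower right Dini derivative of $X$ is everywhere at least $\frac34$, which proves (i).

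Now fix $t$ and omit it from the notation. From $(e^{-x}u)_x=-e^{-x}a$ and the Cauchy--Schwarz inequality,
\begin{equation}\label{tail}
u(x)\le e^{x-x_0}+\sqrt{L(x_0)/2}\qquad\text{for }x\le x_0.
\end{equation}
Taking $x_0=X$ gives $u(X-1)\le e^{-1}+\sqrt\eps\le\frac12$. Then \eqref{split} gives $R(X-1)\ge\frac32-2\eps\ge1$, and (ii) follows from \eqref{LR}.

Taking $x_0=X-1$ in \eqref{tail}, we obtain $u(x)\le e^{1-|x-X|}+\sqrt2\,\eps$ for $x\le X-1$. The mirror argument, based on $(e^xu)_x=e^xb$, gives the same bound for $x\ge X+1$. As $\sqrt2\,\eps\le\sqrt\sigma/6$, statement (iii) holds once $e^{1-K}\le\sqrt\sigma/6$.
\end{proof}

\subsection{Monotonicity away from the wave}
Set
\[
Z(t):=X(t)+K+1,\qquad \ell:=\liminf_{t\to+\infty}L(t,2\sigma t).
\]
By Lemma \ref{loc}, $X(t)-2\sigma t\to+\infty$ and $0\le\ell\le4\eps^2$.

\begin{lem}\label{mono}
There is $C=C(K)>0$ such that
\begin{equation}\label{left}
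L(t,x)\le\ell+C\,A(t,x)^{2/3}\qquad\text{for all }t\ge0,\ x\le Z(t).
\end{equation}
Moreover,
\begin{equation}\label{right}
\lim_{t\to+\infty}R(t,Z(t))=0.
\end{equation}
\end{lem}

\begin{proof}
Let $\kappa:=\frac34$, and consider the averages
\begin{align*}
\bar L(t,x)&:=\kappa\int_0^\infty e^{-\kappa r}L(t,x-r)\,dr=\int_{-\infty}^x\big(1-e^{\kappa(x'-x)}\big)a^2\,dx',\\
\bar R(t,x)&:=\kappa\int_0^\infty e^{-\kappa r}R(t,x+r)\,dr=\int_x^{\infty}\big(1-e^{\kappa(x-x')}\big)b^2\,dx'.
\end{align*}
Let $\gamma(t)$ be a line with $\dot\gamma=\sigma$. By \eqref{euler}, for almost every $t$,
\[
\frac d{dt}\bar L(t,\gamma(t))=\kappa\int_{-\infty}^{\gamma}e^{\kappa(x-\gamma)}\big((\sigma-u^2)a^2-uA\big)\,dx.
\]
Suppose that $\gamma(t)\le X(t)-K$. On $(-\infty,\gamma)$ we then have $u\le\frac13\sqrt\sigma$ and $a\le\frac23\sqrt\sigma$. By Fubini's theorem,
\[
\int_{-\infty}^\gamma e^{\kappa x}uA\,dx\le\frac{\sqrt\sigma}{3(1-\kappa)}\int_{-\infty}^\gamma e^{\kappa x}a^3\,dx\le\frac{8\sigma}9\int_{-\infty}^\gamma e^{\kappa x}a^2\,dx.
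\]
Since $\sigma-u^2\ge\frac89\sigma$ there, $\bar L(t,\gamma(t))$ is non-decreasing as long as $\gamma\le X-K$. The mirror computation shows that $\bar R(t,\gamma(t))$ is non-increasing as long as $\gamma\ge X+K$.

\medskip
\textbf{Step 1: proof of \eqref{left}.} Fix $t$ and put $x_0:=X(t)-K$. By Lemma \ref{loc}(i), the line $\gamma$ through $(t,x_0)$ satisfies $\gamma\le X-K$ at all later times. So, for all large $T$,
\[
\bar L(t,x_0)\le\bar L(T,\gamma(T))\le L(T,2\sigma T),
\]
and thus $\bar L(t,x_0)\le\ell$. The weight $1-e^{\kappa(x'-x_0)}$ is positive exactly for $x'<x_0$. Hence, for every $x$,
\[
\int_{-\infty}^x\big(1-e^{\kappa(x'-x_0)}\big)a^2\,dx'\le\bar L(t,x_0)\le\ell.
\]
If $x\le Z(t)=x_0+2K+1$, this and H\"older's inequality give
\[
L(t,x)-\ell\le e^{\kappa(2K+1)}\int_{-\infty}^xe^{\frac34(x'-x)}a^2\,dx'\le e^{\kappa(2K+1)}\,4^{1/3}A(t,x)^{2/3}.
\]

\textbf{Step 2: proof of \eqref{right}.} The line $\gamma$ through $(t,X(t)+K)$ satisfies $\gamma\ge X+K$ on $[0,t]$. Hence
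\[
(1-e^{-\kappa})\,R(t,Z(t))\le\bar R(t,X(t)+K)\le R\big(0,X(t)+K-\sigma t\big).
\]
The right-hand side tends to $0$, because $X(t)-\sigma t\to+\infty$.
\end{proof}

\subsection{Dissipation along characteristics}

\begin{prop}\label{key}
We have $\displaystyle\limsup_{t\to+\infty}\ \min_{x\in\R}\,(L+R)(t,x)\le\ell$.
\end{prop}

\begin{proof}
Fix $\tau>0$. By \eqref{right}, $e^{2\tau}R(s,Z(s))<1$ for all large $s$. For such $s$, let $q$ be the characteristic with $q(s)=Z(s)$. We claim that
\begin{equation}\label{trap}
X(t)-1\le q(t)\le Z(t)\qquad\text{for }s\le t\le s+\tau.
\end{equation}
Indeed, wherever $q\ge Z$ we have $\dot q\le\sigma/9$, whereas $Z$ advances with speed at least $\frac34$. So $q$ cannot overtake $Z$. For the lower bound, \eqref{gron} gives $R(t,q(t))<1\le R(t,X(t)-1)$, and $R$ is non-increasing in $x$.

By \eqref{trap}, \eqref{cone} and Lemma \ref{loc}(i), we have $u(t,q(t))\ge\frac12e^{-K-1}$ on $[s,s+\tau]$. Set $h(t):=L(t,q(t))-\ell$. On this interval, \eqref{char} and \eqref{left} give
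\begin{equation}\label{ode}
\dot h=-uA\le-\mu\max\{h,0\}^{3/2},
\end{equation}
where $\mu>0$ depends only on $K$. If $h(s+\tau)>0$, then $h>0$ and $\frac d{dt}h^{-1/2}\ge\mu/2$ on the whole interval. So in all cases $h(s+\tau)\le4/(\mu\tau)^2$. Using \eqref{gron} again, we get
\[
(L+R)\big(s+\tau,q(s+\tau)\big)\le\ell+\frac4{(\mu\tau)^2}+e^{2\tau}R(s,Z(s)).
\]
Let $s\to+\infty$, and then $\tau\to+\infty$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Set $c^*:=1-\ell/2$. Then $c^*>0$ and $|\sqrt{c^*}-\sqrt c|\le2\eps^2+\eps/\sqrt2\le\eps$. For each $t\ge0$, choose a maximum point $\xi(t)$ of $u(t)$. Lemma \ref{loc} gives $|\xi(t)-X(t)|<K$, so $\xi(t)-2\sigma t\to+\infty$.

\medskip
\textbf{Step 1: convergence on $(2\sigma t,\infty)$.} For large $t$,
\[
L(t,2\sigma t)\le L(t,\xi(t))\le(L+R)(t,\xi(t))=\min_x\,(L+R)(t,x).
\]
By the definition of $\ell$ and Proposition \ref{key}, all these quantities tend to $\ell$. With \eqref{split}, it follows that
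\begin{equation}\label{crest}
L(t,\xi(t))\to\ell,\qquad R(t,\xi(t))\to0,\qquad u^2(t,\xi(t))\to c^*.
\end{equation}
Put $v:=u(t)-\varphi_{c^*}(\cdot-\xi(t))$. Then $v-v_x=a$ to the left of $\xi$, and $v+v_x=b$ to its right. Expanding the squares, we find
\begin{equation}\label{conv}
\|v\|_{H^1(2\sigma t,\infty)}^2+v^2(2\sigma t)=L(t,\xi)-L(t,2\sigma t)+R(t,\xi)+2v^2(\xi)\longrightarrow0.
\end{equation}

\textbf{Step 2: a $C^1$ center.} For an integer $n\geq0$, let $q_n$ be the characteristic through $(n,\xi(n))$. By \eqref{split}, \eqref{char} and \eqref{gron}, for $t\in[n,n+1]$,
\[
2-L(n,\xi(n))-e^2R(n,\xi(n))\le2u^2(t,q_n(t))\le2u^2(t,\xi(t)).
\]
So \eqref{crest} gives $\dot q_n(t)=u^2(t,q_n(t))\to c^*$ as $n\to\infty$, uniformly on $[n,n+1]$.

For large $n$ we have $q_n(t)\ge\xi(n)>2\sigma t$ on this interval. By \eqref{conv} and the Sobolev inequality, $\varphi_{c^*}(q_n(t)-\xi(t))\to\sqrt{c^*}$, that is, $q_n(t)-\xi(t)\to0$, again uniformly. Therefore
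\[
\sup_{n\le t\le n+1}|\xi(t)-\xi(n)-c^*(t-n)|\to0.
\]
In particular, $d_n:=\xi(n+1)-\xi(n)-c^*\to0$. With $\chi(r):=3r^2-2r^3$, define
\[
x(t):=\xi(n)+c^*(t-n)+d_n\,\chi(t-n)\qquad\text{for }t\in[n,n+1],
\]
and $x(t):=\xi(0)+c^*t$ for $t\le0$. Then $x\in C^1(\R)$, $\dot x(t)\to c^*$ and $x(t)-\xi(t)\to0$.

Translations are continuous in $H^1$, so \eqref{conv} yields
\[
\|u(t)-\varphi_{c^*}(\cdot-x(t))\|_{H^1(2\sigma t,\infty)}\to0.
\]
Since $2\sigma<\beta$, this proves \eqref{strong} on $(\beta t,\infty)$. It also proves the weak convergence, because $u(t)$ is bounded in $H^1$ and $x(t)-2\sigma t\to+\infty$.

\medskip
\textbf{Step 3: convergence on $(-\infty,z)$.} By \eqref{euler}, $(R-L)_t\ge u^2(a^2+b^2)\ge2u^4$. Since $|R-L|\le2$, we get $\int_0^\infty u^4(t,x)\,dt\le2$ for almost every $x$, and then for every $x$ by Fatou's lemma. As $u$ is Lipschitz in $t$, it follows that $u(t,x)\to0$ for every $x$.

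Now \eqref{euler} also gives $L_t\le0$. Hence, for $z'<z$,
\[
\|u(t)\|_{H^1(-\infty,z)}^2=L(t,z)+u^2(t,z)\le L(0,z')+4\int_{z'}^zu^2(t,x)\,dx+u^2(t,z).
\]
Letting $t\to+\infty$, by dominated convergence, and then $z'\to-\infty$, we obtain $\|u(t)\|_{H^1(-\infty,z)}\to0$. The same holds for $\varphi_{c^*}(\cdot-x(t))$, because $x(t)\to+\infty$. This proves \eqref{strong} and the theorem. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{ident}}
Write $D:=\partial_t+u^2\partial_x$. For bounded $f$, this means $Df=f_t+(u^2f)_x-2uu_xf$ in the sense of distributions. Since $u^2$ is Lipschitz, the commutator of $D$ with mollification in $x$, applied to a bounded function, tends to zero in $L^1_{loc}$ \cite[Lemma II.1]{DL}. Consequently, $D(fg)=fDg+gDf$ whenever $f,g,Df,Dg$ are bounded. This justifies the computations below.

\medskip
\textbf{Step 1: equations for $a$ and $b$} (compare \cite{CGLQ}). Let $P_\pm:=(1\pm\partial_x)^{-1}$. Then $A=P_+a^3$, $B=P_-b^3$, $2p*f=P_+f+P_-f$ and $2p_x*f=P_-f-P_+f$. Equation \eqref{nov} becomes
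\begin{align*}
4Du&=P_+\big(2u^3+3uu_x^2-u_x^3\big)-P_-\big(2u^3+3uu_x^2+u_x^3\big)\\
&=P_+\big(a^3+(1+\partial_x)u^3\big)-P_-\big(b^3+(1-\partial_x)u^3\big)=A-B.
\end{align*}
We differentiate in $x$, using $A_x=a^3-A$ and $B_x=B-b^3$:
\[
4Du_x=a^3+b^3-A-B-8uu_x^2=2uab-A-B.
\]
Therefore
\begin{equation}\label{ab}
2Da=A-uab,\qquad 2Db=uab-B.
\end{equation}

\textbf{Step 2: local conservation laws.} Since $(u^2)_x=u(b-a)$, \eqref{ab} gives
\begin{equation}\label{local}
\begin{aligned}
(a^2)_t+(u^2a^2)_x&=aA-ua^3=-(uA)_x,\\
(b^2)_t+(u^2b^2)_x&=ub^3-bB=-(uB)_x.
\end{aligned}
\end{equation}
The densities belong to $C_tL^1_x$, and the fluxes to $L^\infty_t(L^1_x\cap L^\infty_x)$. Integrating in $x$ gives \eqref{euler} and shows that $L$ and $R$ are Lipschitz.

Equivalently, $DL=-uA$ and $DR=uB$, and the right-hand sides are continuous. On a Lipschitz function, $D$ commutes with mollification in $(t,x)$ up to an error that tends to zero uniformly. We may therefore integrate the mollified identities along any characteristic and pass to the limit. This gives \eqref{char}.

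\medskip
\textbf{Step 3: conservation of $Q$.} We have $Q=\int(2Ra^2+a^2b^2)\,dx$. From \eqref{ab}, \eqref{local} and $DR=uB$,
\begin{align*}
(Ra^2)_t+(u^2Ra^2+uAR)_x&=ua^2B-ub^2A,\\
(a^2b^2)_t+(u^2a^2b^2)_x&=ab^2A-a^2bB.
\end{align*}
All densities, fluxes and right-hand sides are integrable in $x$, uniformly in $t$. Since $2u=a+b$, we obtain
\[
\frac{dQ}{dt}=\int\big(a^3B-b^3A\big)\,dx=0,
\]
because $P_+$ and $P_-$ are adjoint to each other. \qed

\end{document}
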